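\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\osc}{osc}

\title[Sharp quantitative concavity]{Sharp quantitative concavity estimates\\ for parabolic and elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

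\begin{document}

\begin{abstract}
We estimate the loss of concavity of positive solutions of $u_t-\Delta u=a\,u^q$, $q\in[0,1]$, with Dirichlet conditions in a convex domain of diameter $D$, when the weight $a$ is concave only up to an error $\delta$. For $q=1$, Gallo, Moraschi and Squassina proved that $\log u(\cdot,t)$ is concave up to an error $e\,t\,\delta$. We show that the error never exceeds $\min\{t\delta,\frac12D\sqrt\delta\}$, with optimal constants, and that it is exponentially small in $1/\delta$. We determine the exact exponential rate at every time. For ground states the worst error is
\[
\exp\Big(-\frac{\pi^2\sqrt{2\pi e}+o(1)}{D^2\delta}\Big).
\]
For $q<1$ we find the optimal estimate of power concavity, with no pinching condition on the weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brascamp and Lieb \cite{BL} proved that, in a convex domain, the heat flow with a convex potential preserves log-concavity, and hence that the ground state is log-concave. The maximum principles of Korevaar \cite{Ko} and Kennington \cite{Ke} extended this type of result to nonlinear equations and to powers of the solution. Space-time versions are due, among others, to Ishige and Salani \cite{IS}. All these results need a concavity assumption on the coefficients. What survives when the assumption holds only approximately has been studied in \cite{BS,ABCS,GS} for elliptic equations, and by Gallo, Moraschi and Squassina \cite{GMS} for parabolic ones.

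Two other lines of work treat nonconcave coefficients. Andrews and Clutterbuck \cite{AC} and Chaintron, Conforti and Eichinger \cite{CCE} propagate one-sided bounds on the increments of $\nabla\log u$. They need such a bound for the gradient of the potential, which rules out general bounded perturbations. Hamel and Nadirashvili \cite{HN} obtain exact log-concavity for certain small perturbations of the eigenvalue problem in a fixed domain.

The aim of this paper is to find the optimal form of the quantitative results of \cite[Theorems 1.5--1.7]{GMS}.

\smallskip
\textbf{Notation.} For a function $f$ on a convex set and $x_2=\lambda x_3+(1-\lambda)x_1$, the concavity function is $\cC_f(x_1,x_3,\lambda)=f(x_2)-\lambda f(x_3)-(1-\lambda)f(x_1)$. For $k\ge2$ we define the \emph{defects}
\[
\cD_k(f):=\sup\Big\{\sum_{i=1}^k\lambda_if(y_i)-f\Big(\sum_{i=1}^k\lambda_iy_i\Big)\Big\},\qquad \cD_\infty(f):=\sup_k\cD_k(f),
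\]
where the first supremum runs over all convex combinations. Thus $\cD_2(f)=\sup\cC_f^-$ is the quantity used in \cite{GMS}. The number $\cD_\infty(f)$ is the largest gap between $f$ and its concave envelope, that is, twice the uniform distance from $f$ to the concave functions. In $\R^n$, Carath\'eodory's theorem and the inequality $\cD_{2k}\le\cD_k+\cD_2$ give the Hyers--Ulam estimate \cite{HU} in the form
\begin{equation}\label{eq:HU}
\cD_2(f)\le\cD_\infty(f)\le k_n\cD_2(f),\qquad k_n:=\lceil\log_2(n+1)\rceil .
\end{equation}
For a time-dependent weight we put $\cD_k(a):=\sup_s\cD_k(a(\cdot,s))$. Note that $\cD_\infty(a)\le\osc a$.

\smallskip
We begin with the linear problem
\begin{equation}\label{eq:P}
\begin{cases}
u_t-\Delta u=a(x,t)u&\text{in }\Omega\times(0,T],\\
u=0&\text{on }\partial\Omega\times(0,T],\\
u=u_0&\text{on }\Omega\times\{0\},
\end{cases}
\end{equation}
under the following assumption.
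\begin{itemize}
\item[$(H)$] $\Omega\subset\R^n$, $n\ge2$, is a convex domain of diameter at most $D$; the weight $a$ is bounded and measurable; $u_0>0$ is log-concave in $\Omega$; and $u$ is the bounded solution of \eqref{eq:P}.
\end{itemize}
For smooth, strongly convex domains and regular solutions, \cite[Theorem 1.5]{GMS} states that
\begin{equation}\label{eq:GMS}
\cD_2(\log u(\cdot,t))\le e\,t\,\cD_2(a).
\end{equation}
This gives no information as $t\to+\infty$. Our first result removes the growth in time.

\begin{theorem}[Estimate uniform in time]\label{thm:unif}
Assume $(H)$. For every $k\ge2$ and $t\in(0,T]$,
\[
\cD_k(\log u(\cdot,t))\le\min\Big\{t\,\cD_k(a),\ D\sqrt{\tfrac{k-1}{2k}\,\cD_k(a)}\Big\}.
\]
In particular, with $\delta=\cD_2(a)$,
\begin{equation}\label{eq:unif}
\cC_{\log u(\cdot,t)}\ge-\min\big\{t\delta,\ \tfrac12D\sqrt\delta\big\}.
\end{equation}
The constants $1$ and $\frac12$ in \eqref{eq:unif} are optimal in every dimension.
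\end{theorem}

Our main result is that, for small $\delta$, the linear rate in \eqref{eq:GMS} can be replaced by an exponential one. Let $U$ solve $U_t=U_{xx}$ in $I:=(-\frac12,\frac12)$, with Dirichlet conditions and $U(\cdot,0)=1$. Set
\[
\kappa(t):=-\frac{U_{xx}(0,t)}{U(0,t)}=-\frac{d}{dt}\log\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2\pi^2t}.
\]
The function $\kappa$ is positive, bounded and Lipschitz on $(0,+\infty)$. Moreover $\kappa(0^+)=0$, and $\kappa(t)=\pi^2+O(e^{-8\pi^2t})$ as $t\to+\infty$.

\begin{theorem}[Exponential estimate]\label{thm:exp}
Assume $(H)$ and $D^2\cD_2(a)\le\eps$, where $\eps\in(0,\frac12]$. Then, for every $t\in(0,T]$,
\[
\cD_2(\log u(\cdot,t))\le\cD_\infty(\log u(\cdot,t))\le\eps^{-C_n}\exp\Big(-\frac{\sqrt{2\pi e}\;\kappa(t/D^2)}{\eps}\Big),
\]
where $C_n$ depends only on $n$.
\end{theorem}

The next theorem shows that the constant in the exponential is optimal for every $t$ and $n$. If the weight is measured by its distance from the concave functions, it also identifies the factor in front.

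\begin{theorem}[Two-sided estimate]\label{thm:two}
For $\eps,s>0$ put $\mathcal E(\eps,s):=\min\{\eps,\sqrt\eps\}\exp\big(-\sqrt{2\pi e}\,\kappa(s)/\eps\big)$.
\begin{itemize}
\item[(i)] There is a universal constant $C$ such that, if $(H)$ holds and $D^2\cD_\infty(a)\le\eps$, then
\[
\cD_\infty(\log u(\cdot,t))\le C\,\mathcal E(\eps,t/D^2)\quad\text{for all }t\in(0,T].
\]
\item[(ii)] For each $t_0>0$ there is $c(t_0)>0$ with the following property. For all $n\ge2$, $\eps,D>0$ and $t\ge t_0D^2$ there are data satisfying $(H)$, with $D^2\osc a\le\eps$, such that
\[
\cD_2(\log u(\cdot,t))\ge c(t_0)\,\mathcal E(\eps,t/D^2).
\]
\end{itemize}
\end{theorem}

Thus, for $t\ge D^2$, the modulus of stability for $\cD_\infty$ is known up to a universal factor, for all $\eps>0$ and all dimensions. Unlike \eqref{eq:GMS}, these estimates pass to the elliptic problem.

\begin{corollary}[Ground states]\label{cor:gs}
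Let $\Omega$ and $a=a(x)$ be as in $(H)$, and let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta-a$. Then $\cD_2(\log\varphi)\le\frac12D\sqrt{\cD_2(a)}$, and
\[
\cD_\infty(\log\varphi)\le\exp\Big(-\frac{\pi^2\sqrt{2\pi e}}{\eps}\Big)\cdot
\begin{cases}
\eps^{-C_n}&\text{if }D^2\cD_2(a)\le\eps\le\frac12,\\
C\eps&\text{if }D^2\cD_\infty(a)\le\eps.
\end{cases}
\]
The constants $\frac12$ and $\pi^2\sqrt{2\pi e}$ are optimal in every dimension $n\ge2$.
\end{corollary}

Finally we consider the weighted Lane--Emden problem, with $q\in[0,1)$:
\begin{equation}\label{eq:LE}
\begin{cases}
u_t-\Delta u=a(x)u^q,\quad u>0&\text{in }\Omega\times(0,+\infty),\\
u=0&\text{on }(\partial\Omega\times[0,+\infty))\cup(\Omega\times\{0\}).
\end{cases}
\end{equation}
Solutions are continuous on $\Ob\times[0,+\infty)$, and of class $C^2$ in $x$ and $C^1$ in $t$ in the interior.

\begin{theorem}[Optimal estimate of power concavity]\label{thm:pow}
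Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, $0<m\le a\le M$ and $\theta\in[1,+\infty)$. Put
\[
\alpha:=\frac{\theta(1-q)}{2\theta+1},\qquad K:=\Big(1+\frac{\cD_2(a^\theta)}{m^\theta}\Big)^{\frac1{2\theta+1}} .
\]
For $\theta=+\infty$ put $\alpha:=\frac{1-q}2$ and $K:=\sqrt{M/m}$. If $u$ solves \eqref{eq:LE} and $\beta\in[1,2]$, then the space-time concavity function of $w(x,s):=u^\alpha(x,s^\beta)$ satisfies
\[
\cC_w\ge-\big(1-K^{-1}\big)\|u\|_\infty^\alpha .
\]
The same holds for $w=u^\alpha$ if $u\in C^2(\Omega)\cap C(\Ob)$ is a positive stationary solution. The factor $1-K^{-1}$ is optimal for all values of $n,q,\theta$ and $K$.
\end{theorem}

With $z=\cD_2(a^\theta)/m^\theta$ we have $1-K^{-1}\le z/(2\theta+1)$. The corresponding factor in \cite[Theorems 1.6 and 1.7]{GMS} is $\frac{\theta}{\theta+1}z^{1/\theta}$. It is obtained there under an interior sphere condition and the restriction $M^\theta\le2m^\theta$, which the authors expected to be technical. For $\theta=+\infty$, the factor $1-\sqrt{m/M}$ replaces $M^2/m^2-1$.

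\smallskip
Section \ref{sec:rem} comments on the statements and on the origin of the methods. Section \ref{sec:pre} collects known facts on \eqref{eq:P}. In Section \ref{sec:prin} we prove three concavity principles, and in Section \ref{sec:proofs} we derive the upper bounds from them. All the optimality claims are proved in Section \ref{sec:opt}. The Appendix contains a comparison principle.

\section{Some remarks on the theorems}\label{sec:rem}

\begin{remark}[On Theorems \ref{thm:exp} and \ref{thm:two}]
Let $D=1$. For a concave weight, $\nabla^2\log u\le-\kappa(t)$ by \cite{AC}. A perturbation of size $\eps$ acting at time $t-r$ can raise this Hessian at the rate $\eps/(r\sqrt{2\pi e})$. The integral of the rate diverges only logarithmically at $r=0$. Hence log-concavity is restored if the perturbation is switched off during an exponentially short final time interval.

The difficulty is to justify this rate when the concave part of $a$ is arbitrarily large and $\Omega$ is arbitrarily thin, so that no uniform Schauder estimate is available. Under a hypothesis on $\cD_2(a)$ alone, we determine the worst error only up to a power of $\eps$. We do not know whether Theorem \ref{thm:two}(i) holds with $\cD_2$ on both sides.
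\end{remark}

\begin{remark}[On the proofs]
The bound $t\,\cD_k(a)$ in Theorem \ref{thm:unif} is a direct consequence of the Pr\'ekopa--Leindler inequality, or of Borell's stochastic proof of it \cite{Bo}. The uniform bound comes from Borell's coupling, with convex combinations whose coefficients change in time.

Theorem \ref{thm:two}(i) rests on a one-sided Hessian bound (Proposition \ref{prop:hess}). It combines the log-concavity of \cite{BL} with the Bismut formula \cite{EL}. The Gaussian domination used there is a form of a gradient bound of Bakry and Ledoux \cite{BaL}.

Deducing Theorem \ref{thm:exp} from Theorem \ref{thm:two} through \eqref{eq:HU} would divide the exponent by $k_n$. We avoid this loss by a maximum principle for the variance of $u$ along lines (Proposition \ref{prop:line}); on a line, $\cD_2$ and $\cD_\infty$ coincide. This principle is inspired by the localization method \cite{KLS} and by the Polchinski flow \cite{BBD}.

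Theorem \ref{thm:pow} is more elementary. It is Kennington's argument \cite{Ke} in multiplicative form, and is close to the comparison between different equations in \cite{ILS}.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We denote by $\sG$ a standard Gaussian variable, by $B$ a standard Brownian motion, and by $G_r$ the kernel of $e^{r\Delta}$ in the whole space. We set $\gamma:=(2\pi e)^{-1/2}$, so that
\begin{equation}\label{eq:gauss}
\E(\sG^2-1)^+=2\gamma,\qquad \E\,\sG^+=(2\pi)^{-1/2}.
\end{equation}
We write $Y\preceq Y'$ if $\E\Phi(Y)\le\E\Phi(Y')$ for all convex $\Phi$. By scaling, \emph{we take $D=1$ whenever we deal with \eqref{eq:P}.}

\subsection{On the linear problem}
With $W_r=x+\sqrt2B_r$, the solution of \eqref{eq:P} is
\begin{equation}\label{eq:FK}
u(x,t)=\E\Big[u_0(W_t)\exp\Big(\int_0^ta(W_r,t-r)\,dr\Big)\mathbf 1_{\{W_{[0,t]}\subset\Omega\}}\Big].
\end{equation}
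We call the data \emph{smooth} if $\Omega$ is smooth and strongly convex, $a$ and $u_0$ are smooth up to the boundary, and $u_0=0$, $\nabla u_0\ne0$ on $\partial\Omega$.

\begin{lemma}[Reduction]\label{lem:red}
It suffices to prove the upper bounds of Theorems \ref{thm:unif}--\ref{thm:two} for smooth data. If $\cD_\infty(a)\le\eta$, we may also assume that
\begin{equation}\label{eq:dec}
a=\bar a+h,\qquad \bar a,h\text{ smooth},\qquad\bar a(\cdot,t)\text{ concave},\qquad0\le h\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smooth, strongly convex, relatively compact subdomains. Extend $a$ by zero in time and mollify it in $(x,t)$; this does not increase $\cD_k(a)$. The spatial concave envelope of the result is continuous. Subtracting $\eta$ from it, and mollifying both functions once more, gives \eqref{eq:dec}. Mollify $\log u_0$, and multiply the new datum by $1-e^{-j\phi}$, where $\phi$ is a smooth concave defining function of the subdomain and $j\to\infty$. By \eqref{eq:FK}, the solutions converge pointwise under each of these approximations. The defects are lower semicontinuous under pointwise convergence.
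\end{proof}

Let the data be smooth, put $v:=\log u$ and fix $(x,t)$. The path measure defined by the weight in \eqref{eq:FK}, divided by $u(x,t)$, is the law of the Doob transform
\begin{equation}\label{eq:X}
dX_r=2\nabla v(X_r,t-r)\,dr+\sqrt2\,dB_r,\qquad X_0=x,\quad 0\le r\le t.
\end{equation}
In particular $X$ stays in $\Omega$. The drift is locally Lipschitz, so $X$ is a strong solution. We recall the usual variational formula.

\begin{lemma}\label{lem:var}
Let $\tau\le t$ and $dY_r=c_r\,dr+\sqrt2\,dB_r$, $Y_0=x$, where $c$ is adapted, $\E\int_0^\tau|c|^2<\infty$, and $Y$ stays in $\Omega$. Then
\[
v(x,t)\ge\E\Big[v(Y_\tau,t-\tau)+\int_0^\tau\Big(a(Y_r,t-r)-\frac{|c_r|^2}4\Big)dr\Big].
\]
The process $Y=X$ is admissible and gives equality.
\end{lemma}

\begin{proof}
Put $g_r=\nabla v(Y_r,t-r)-c_r/2$. Since $v_t=\Delta v+|\nabla v|^2+a$, It\^o's formula shows that the expression in brackets equals
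\[
v(x,t)+\frac1{\sqrt2}\int_0^\tau c\cdot dB+\Big(\sqrt2\int_0^\tau g\cdot dB-\int_0^\tau|g|^2dr\Big).
\]
The last term is the logarithm of a positive local martingale starting from $1$, so its mean is at most $0$. For $Y=X$ we have $g=0$, and $\E\int|c|^2<\infty$ follows by localization, because $v$ and $a$ are bounded above.
\end{proof}

\subsection{Concave weights}

\begin{lemma}[Andrews--Clutterbuck]\label{lem:AC}
Let $\bar u$ solve \eqref{eq:P} with smooth data satisfying $(H)$ and a weight $\bar a$ that is concave in $x$. Then $\nabla^2\log\bar u(\cdot,t)\le-\kappa(t)\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
For a concave weight independent of time, \cite[Theorem 4.1]{AC} states the following. If $\omega$ is a smooth solution of $\omega_t=\omega_{zz}+2\omega\omega_z$ on $[0,\frac12]\times[0,+\infty)$ with $\omega(0,t)=0$, then the inequality
\[
\big(\nabla\log\bar u(y,t)-\nabla\log\bar u(x,t)\big)\cdot\frac{y-x}{|y-x|}\le2\,\omega\Big(\frac{|y-x|}2,t\Big)\quad\text{for all }x\neq y
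\]
holds for all $t$ if it holds at $t=0$. By iteration this extends to weights that are piecewise constant in time. Take $\omega=\partial_z\log U(z/L,t/L^2)$ with $L>1$, which vanishes at $t=0$. Letting $y\to x$ and $L\to1$, we find that $\log\bar u+\kappa(t)|x|^2/2$ is concave. This property passes to general $\bar a$ by approximation.
\end{proof}

\section{Concavity principles}\label{sec:prin}

In this section the data are smooth and satisfy $(H)$.

\subsection{A coupling with moving coefficients}

\begin{proposition}\label{prop:coup}
For $k\geq 2$ and $0<\tau\le t$,
\[
\cD_k(v(\cdot,t))\le t\,\cD_k(a)\qquad\text{and}\qquad\cD_k(v(\cdot,t))\le\tau\,\cD_k(a)+\frac{k-1}{8k\tau}.
\]
\end{proposition}

\begin{proof}
Fix a convex combination $x=\sum_i\lambda_iy_i$. Let $X^i$ solve \eqref{eq:X} from $y_i$, all with the same $B$, and let $b^i$ be its drift. Put $\bar X=\sum\lambda_iX^i$, $\bar b=\sum\lambda_ib^i$ and $Z^i=X^i-\bar X$. Then $Z^i$ is absolutely continuous and $\sum\lambda_iZ^i=0$.

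The first bound follows from Lemma \ref{lem:var} with $\tau=t$ and $Y=\bar X$, since $\log u_0$ is concave and $|\bar b|^2\le\sum\lambda_i|b^i|^2$.

For the second, set $Y^i_r:=\bar X_r+\frac r\tau Z^i_r$ for $r\le\tau$. This process starts at $x$ and ends at $X^i_\tau$. It is the convex combination of the $X^j_r$ with coefficients $(1-\frac r\tau)\lambda_j+\frac r\tau\delta_{ij}$. Hence it stays in $\Omega$, and
\[
\sum_i\lambda_ia(Y^i_r,t-r)\ge\sum_j\lambda_ja(X^j_r,t-r)-\cD_k(a).
\]
Its drift is $c^i=\bar b+(rZ^i)'/\tau$, whereas $b^i=\bar b+(Z^i)'$. From $|(rZ)'|^2=(r|Z|^2)'+r^2|Z'|^2$ we get
\[
\int_0^\tau\sum_i\lambda_i\big(|c^i|^2-|b^i|^2\big)dr\le\frac1\tau\sum_i\lambda_i|Z^i_\tau|^2=\frac1{2\tau}\sum_{i\ne j}\lambda_i\lambda_j|X^i_\tau-X^j_\tau|^2\le\frac{k-1}{2k\tau}.
\]
Now apply Lemma \ref{lem:var} to $Y^i$ and, with equality, to $X^i$. Subtract, and average with the coefficients $\lambda_i$. The terminal terms cancel and the claim follows.
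\end{proof}

\subsection{A one-sided Hessian estimate}
Let $\bar a,\bar u$ be as in Lemma \ref{lem:AC} and put $\bar v=\log\bar u$. For $0<r\le t$ let $P_{t,r}f(x):=\E f(X_r)$, where $X$ solves \eqref{eq:X} with $\bar v$ in place of $v$.

\begin{proposition}\label{prop:hess}
For every measurable $f\colon\Omega\to[0,1]$ and every unit vector $\be$,
\[
|\nabla P_{t,r}f|\le\frac1{2\sqrt{\pi r}},\qquad\partial_{\be\be}P_{t,r}f(x)\le\frac\gamma r-\partial_{\be\be}\bar v(x,t).
\]
\end{proposition}

\begin{proof}
The density of $X_r$ is $p(x,y)=\Gamma(x,y)\bar u(y,t-r)/\bar u(x,t)$, where $\Gamma$ is the Dirichlet fundamental solution of $\partial_t-\Delta-\bar a$ from time $t-r$ to time $t$. Interior estimates allow us to differentiate in $x$ under the integral sign.

The ratio $\Gamma(x,y)/G_r(x-y)$ is the expectation of the Feynman--Kac weight along the path $(1-\frac sr)x+\frac sry+\mathfrak b_s$, where $\mathfrak b$ is a Brownian bridge. The weight is log-concave in $(x,\mathfrak b)$. By Pr\'ekopa's theorem the ratio is log-concave in $x$ (see \cite[Section 6]{BL}). Therefore, with $\ell(y):=\partial_\be\log p(x,y)$,
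\begin{equation}\label{eq:p}
\frac{\partial_{\be\be}p}{p}=\ell^2+\partial_{\be\be}\log p\le\ell^2-\frac1{2r}-\partial_{\be\be}\bar v(x,t).
\end{equation}

We claim that $\ell(X_r)\preceq\sG/\sqrt{2r}$. Let $J_s'=2\nabla^2\bar v(X_s,t-s)J_s$ with $J_0=\be$. By concavity of $\bar v$ we have $|J_s|\le1$. For $g\in C_c^\infty(\Omega)$, the function $F(\cdot,s)=P_{t-s,r-s}g$ solves the backward equation of $X$. Again by concavity, the distance between two solutions of \eqref{eq:X} with the same $B$ is nonincreasing, so $|\nabla F|\le\|\nabla g\|_\infty$. By It\^o's formula, $\nabla F(X_s,s)\cdot J_s$ is a local martingale; being bounded, it is a martingale. Moreover $g(X_r)=F(x,0)+\sqrt2\int_0^r\nabla F\cdot dB$. Hence
\[
\E\big[g(X_r)\ell(X_r)\big]=\partial_\be F(x,0)=\E\big[g(X_r)N\big],\qquad N:=\frac1{\sqrt2\,r}\int_0^rJ\cdot dB .
\]
Thus $\ell(X_r)=\E[N\mid X_r]$. The quadratic variation of $N$ is at most $1/(2r)$, so $N$ is a Brownian motion evaluated at a stopping time not exceeding $1/(2r)$. Jensen's inequality gives the claim.

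By \eqref{eq:gauss} we obtain $\E\,\ell(X_r)^+\le1/(2\sqrt{\pi r})$ and $\E(\ell(X_r)^2-\frac1{2r})^+\le\gamma/r$. Together with \eqref{eq:p} and $\partial_{\be\be}\bar v\le0$, these give both estimates.
\end{proof}

\begin{corollary}\label{cor:off}
Assume \eqref{eq:dec} with $\eta\le\frac1{10}$. Let $\bar u$ be the solution with weight $\bar a$ and datum $u_0$, and put $\tau:=\min\{t,1\}$.
\begin{itemize}
\item[(i)] $\osc\log(u/\bar u)(\cdot,t)\le2\eta$. In particular $\cD_\infty(\log u(\cdot,t))\le2\eta$.
\item[(ii)] For every $\rho\in(0,\tau]$ we can write $\log u(\cdot,t)=g+j$, where $0\le j\le\eta\rho$ and, with $C$ universal,
\[
\nabla^2g\le\big(-\kappa(t)+C\eta+\gamma\eta e^{3\eta}\log(\tau/\rho)\big)\mathrm{Id}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $\psi_s=(u/\bar u)(\cdot,s)$, so that $\psi_0=1$. By \eqref{eq:FK} and Duhamel's formula,
\begin{gather}
P_{t,r}\psi_{t-r}\le\psi_t\le e^{\eta r}P_{t,r}\psi_{t-r},\label{eq:sand}\\
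P_{t,\rho}\psi_{t-\rho}=P_{t,\tau}\psi_{t-\tau}+\int_\rho^\tau P_{t,r}\big[h(\cdot,t-r)\psi_{t-r}\big]dr.\label{eq:duh}
\end{gather}

(i) For $t\le1$ use \eqref{eq:sand} with $r=t$. For $t>1$, Proposition \ref{prop:hess} gives $\osc P_{t,1}f\le\frac13\osc f$. So, if (i) holds at time $t-1$, then
\[
\sup\psi_t/\inf\psi_t\le e^\eta\big(1+\tfrac13(e^{2\eta}-1)\big)\le e^{2\eta}.
\]

(ii) Let $g=\log\big(\bar u(\cdot,t)P_{t,\rho}\psi_{t-\rho}\big)$. The bound on $j$ is \eqref{eq:sand}. Divide $\psi$ by a constant so that $\inf\psi_{t-\tau}=1$. Then $\psi_{t-\tau}\le e^{2\eta}$, and $1\le\psi_s\le e^{3\eta}$ for $s\in[t-\tau,t]$. If $\tau<1$, the first term on the right of \eqref{eq:duh} is constant. Put $\mu=-\partial_{\be\be}\bar v(x,t)$. Since $P_{t,\rho}\psi_{t-\rho}\ge1$, Proposition \ref{prop:hess} yields
\[
\partial_{\be\be}g(x)\le-\mu+(e^{2\eta}-1)(\gamma+\mu)+\eta e^{3\eta}\big(\gamma\log(\tau/\rho)+\mu\big).
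\]
The right side is decreasing in $\mu$, and $\mu\ge\kappa(t)$ by Lemma \ref{lem:AC}. As $\kappa$ is bounded, (ii) follows.
\end{proof}

\subsection{A maximum principle along lines}
Fix $t$ and extend $u$ by zero outside $\Omega$. For $\sigma\in(0,t)$, a unit vector $\be$, and $x\in\R^n$ such that $x+\R\be$ meets $\Omega$, set
\[
w(x,\be,\sigma):=\int_\R u(x+s\be,t-\sigma)G_\sigma(s)\,ds,\qquad\nu(ds):=\frac{u(x+s\be,t-\sigma)G_\sigma(s)\,ds}{w(x,\be,\sigma)},
\]
where $G_\sigma$ is the one-dimensional kernel. If $V$ is the variance of $\nu$, differentiation in $x$ gives
\begin{equation}\label{eq:var}
\partial_{\be\be}\log w=\frac{V-2\sigma}{4\sigma^2}.
\end{equation}
Let $\cN(\sigma)$ be the supremum of \eqref{eq:var} over all such $x$ and $\be$.

\begin{proposition}[Variance maximum principle]\label{prop:line}
Let $\sigma_0<t$, and suppose that $\cD_2(\log u(\cdot,t-\sigma))\le\zeta\le1$ for all $\sigma\le\sigma_0$. Then $\cN$ is locally Lipschitz on $(0,\sigma_0]$ and, with $C$ universal,
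\[
-\cN'(\sigma)\le\cD_2\big(a(\cdot,t-\sigma)\big)\Big(\frac{\gamma+C\zeta}{\sigma}+\cN(\sigma)^-\Big)\quad\text{for a.e. }\sigma\le\sigma_0 .
\]
\end{proposition}

\begin{proof}
A line meeting $\Omega$ crosses $\partial\Omega$ transversally, and $u$ is smooth on $\Ob$ at positive times. So $w$ is smooth in all its variables. The variance $V$ is small if the chord cut by $\Omega$ is short. By strict convexity, the chords of length at least a given positive number form a compact family. On this family $V\to0$ uniformly as $|x|\to\infty$, because $\nu$ concentrates at an endpoint. Hence the supremum is attained in a compact set, locally uniformly in $\sigma$. It follows that $\cN$ is locally Lipschitz, and it suffices to estimate $-\partial_\sigma\partial_{\be\be}\log w$ at a maximum point $(x,\be)$.

Let $\bar s$ be the mean of $\nu$, let $[s_-,s_+]$ be its support, and put $Q(s):=(s-\bar s)^2-V$. If the measure $u(x+s\be)\,ds$ is perturbed in the direction of a signed measure $\mathfrak m$, the first variation of $V$ is
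\begin{equation}\label{eq:first}
\frac1w\int Q\,G_\sigma\,d\mathfrak m .
\end{equation}
Here and below $w$ is evaluated at the maximum point, and $u$ and $a$ at time $t-\sigma$.

\smallskip
\emph{Step 1: moving along the line.} Multiplying $\nu$ by $e^{bs}$ and normalizing has the same effect on $V$ as replacing $x$ by $x+2\sigma b\be$. By maximality, $\int sQ\,d\nu=0$. Also $\int Q\,d\nu=0$. So $Q$ is orthogonal to the affine functions. Consequently both its zeros lie in $(s_-,s_+)$, and
\begin{equation}\label{eq:Q}
Q(s_\pm)>0,\qquad\int s^2Q\,d\nu=\int Q^2d\nu\ge0 .
\end{equation}

\emph{Step 2: moving the line.} For a unit vector $\bff\perp\be$ let
\[
\Psi^{\bff}(y,b):=\frac1w\int Q(s)\,u(x+y\bff+s\be)\,e^{bs}G_\sigma(s)\,ds.
\]
At the origin, $\Psi^\bff=\Psi^\bff_b=0$ and $\Psi^\bff_{bb}\ge0$ by Step 1. By \eqref{eq:first}, $\Psi^\bff_{yb}=w^{-1}\int Q\,s\,\partial_\bff u\,G_\sigma\,ds$ is the derivative of $V$ when $\be$ is rotated towards $\bff$. Hence $\Psi^\bff_{yb}=0$ as well.

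By the implicit function theorem there is a smooth $b(y)$, with $b(0)=0$, such that the probability measure proportional to $u(x+y\bff+s\be)e^{b(y)s}G_\sigma(s)\,ds$ has mean $\bar s$. Its variance is at most $V$, that is, $\Psi^\bff(y,b(y))\le0$. Differentiating twice at $y=0$ gives
\begin{equation}\label{eq:Psi}
\Psi^\bff_{yy}(0,0)\le0 .
\end{equation}

\emph{Step 3: the equation.} The extension of $u$ solves $u_t=\Delta u+au-|\nabla u|\,\mathcal H^{n-1}|_{\partial\Omega}$ in the sense of distributions. Since $\partial_\sigma G_\sigma=G_\sigma''$, the second derivative in the direction $\be$ cancels when we differentiate $w$. Along the line we get
\[
-\partial_\sigma w=\sum_\bff\partial_{\bff\bff}w+G_\sigma*\big(a\,u\,ds-c_-\delta_{s_-}-c_+\delta_{s_+}\big),
\]
where $c_\pm\ge0$ and $\bff$ runs over an orthonormal basis of $\be^\perp$. By \eqref{eq:var} and \eqref{eq:first}, the linearization of $4\sigma^2\partial_{\be\be}\log w$ at the point $x$ sends $G_\sigma*\mathfrak m$ to \eqref{eq:first}. In particular it sends $w(\cdot+y\bff)$ to $\Psi^\bff(y,0)$, and so $\partial_{\bff\bff}w$ to $\Psi^\bff_{yy}(0,0)$. From \eqref{eq:Q} and \eqref{eq:Psi} we conclude that
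\[
-4\sigma^2\partial_\sigma\partial_{\be\be}\log w\le\int a\,Q\,d\nu .
\]
Let $\delta=\cD_2(a(\cdot,t-\sigma))$, and let $\hat a$ be the concave envelope of the restriction of $a$ to the chord. In one dimension, $0\le\hat a-a\le\delta$. If $L$ is the affine function that agrees with $\hat a$ at the zeros of $Q$, then $(\hat a-L)Q\le0$. So $\int\hat a\,Q\,d\nu\le0$, and
\[
\int a\,Q\,d\nu\le\delta\int Q^-d\nu=\delta\int Q^+d\nu .
\]

\emph{Step 4: comparison with the Gaussian.} Define $\nu_0$ like $\nu$, with $\log u$ replaced by its concave envelope on the chord, and let $\bar s_0$ be its mean. Then $e^{-\zeta}\le d\nu/d\nu_0\le e^\zeta$. The measure $\nu_0$ has a log-concave density with respect to $G_\sigma$. By \cite{Ha}, this implies $s-\bar s_0\preceq\sqrt{2\sigma}\,\sG$ under $\nu_0$. It follows that $|\bar s-\bar s_0|\le C\zeta\sqrt\sigma$ and, by \eqref{eq:gauss},
\[
\int Q^+d\nu\le\int\big((s-\bar s)^2-2\sigma\big)^+d\nu+(2\sigma-V)^+\le4\sigma(\gamma+C\zeta)+4\sigma^2\cN(\sigma)^- .
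\]
Together with Step 3, this proves the proposition.
\end{proof}

\section{The quantitative estimates}\label{sec:proofs}

\subsection{Log-concavity}
By Lemma \ref{lem:red} we may assume that the data are smooth.

\begin{proof}[Proof of the estimate in Theorem \ref{thm:unif}]
Put $\delta=\cD_k(a)$ and $R^2=\frac{k-1}{2k}$. Proposition \ref{prop:coup} gives the bound $t\delta$. If $t\delta>R\sqrt\delta$, then $\tau=R/(2\sqrt\delta)$ is admissible in the second bound, which becomes $R\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
For $\eps>\frac1{10}$ the claim follows from Theorem \ref{thm:unif}, as $\kappa$ is bounded. Otherwise assume \eqref{eq:dec} with $\eta=\eps$, and let $A$ be a large universal constant. If $\kappa(t)/(\gamma\eps)\le A$, use Corollary \ref{cor:off}(i). If not, define $\rho$ by $\log(\tau/\rho)=\kappa(t)/(\gamma\eps)-A$. The function $g$ of Corollary \ref{cor:off}(ii) then satisfies $\nabla^2g\le(C-\gamma A)\eps\le0$. Hence
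\[
\cD_\infty(\log u(\cdot,t))\le\eps\rho\le e^A\eps\,e^{-\kappa(t)/(\gamma\eps)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
In this proof $C$ depends only on $n$. By \eqref{eq:HU} we may assume \eqref{eq:dec} with $\eta=k_n\eps$. Let
\[
\rho:=\eps^{-A}e^{-\kappa(t)/(\gamma\eps)},
\]
with $A=A(n)>0$ to be chosen. Since $\eps\le\frac12$, it suffices to show that $\cD_\infty(\log u(\cdot,t))\le C\rho$. By Theorem \ref{thm:unif} we may assume that $\eps$ is small in terms of $n$. By Corollary \ref{cor:off}(i) we may also assume $2\rho<\eps$. Then $\kappa(t)>\gamma\eps\log(1/\eps)$, which forces $t>2\eps$.

Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi(s)=1$ for $s\le t-2\rho$ and $\chi(s)=0$ for $s\ge t-\rho$. Let $\tilde u$ be the solution with weight $\tilde a=\bar a+\chi h=\chi a+(1-\chi)\bar a$. Then
\[
\tilde u(\cdot,t)\le u(\cdot,t)\le e^{2\eta\rho}\tilde u(\cdot,t),\qquad\cD_2(\tilde a(\cdot,s))\le\chi(s)\eps .
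\]
So it is enough to prove that $\tilde u(\cdot,t)$ is log-concave. Let $\cN$ be the function associated with $\tilde u$.

At time $t-\eps$ we have $\tilde u=u$. Apply Corollary \ref{cor:off}(ii) at this time, with $\eps$ in place of $\rho$. As $\kappa$ is Lipschitz, we get $\log\tilde u(\cdot,t-\eps)=g+j$ with
\[
0\le j\le\eta\eps,\qquad\nabla^2g\le-\mu,\qquad\mu:=\kappa(t)-C\eps\log(1/\eps).
\]
By the Brascamp--Lieb variance inequality \cite{BL}, every variance in \eqref{eq:var} with $\sigma=\eps$ is at most $e^{\eta\eps}(\mu+\frac1{2\eps})^{-1}$. Therefore
\[
\cN(\eps)\le-\kappa(t)+C\eps\log(1/\eps).
\]

By Corollary \ref{cor:off}(i), Proposition \ref{prop:line} applies to $\tilde u$ with $\zeta=2\eta$ and $\sigma_0=\eps$. Hence $\cN_*:=\max\{\cN,-\kappa(t)\}$ satisfies $-\cN_*'\le\eps(\gamma+C\eps)/\sigma$ a.e.\ on $(\rho,\eps)$, and $-\cN_*'\le0$ a.e.\ on $(0,\rho)$. For $\sigma\le\rho$ we obtain
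\[
\cN(\sigma)\le-\kappa(t)+C\eps\log\frac1\eps+\eps(\gamma+C\eps)\log\frac1\rho\le(C-\gamma A)\,\eps\log\frac1\eps .
\]
This is negative for a suitable $A$. For $x\in\Omega$, the quantity \eqref{eq:var} tends to $\partial_{\be\be}\log\tilde u(x,t)$ as $\sigma\to0$. So $\tilde u(\cdot,t)$ is log-concave.
\end{proof}

\begin{proof}[Proof of the estimates in Corollary \ref{cor:gs}]
Take $u_0=1$, and let $\lambda_1$ be the eigenvalue of $\varphi$. Then $e^{\lambda_1t}u(\cdot,t)$ converges pointwise to a positive multiple of $\varphi$. Let $t\to+\infty$ in Theorems \ref{thm:unif}--\ref{thm:two}.
\end{proof}

\subsection{Power concavity}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:pow}]
Lemma \ref{lem:comp}, applied with the supersolutions $u(x,t+\tau)$ and $A(R^2-|x|^2)$ for large $R$ and $A$, shows that $u$ is nondecreasing in time and bounded. With $c=(1-\alpha)/\alpha$ and $1/\infty=0$, the function $w$ solves
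\begin{equation}\label{eq:w}
-w^2\Delta w=c\,|\nabla w|^2w+\alpha\,a\,w^{1-1/\theta}-\beta^{-1}s^{1-\beta}w^2w_s .
\end{equation}
Fix $\lambda_3=\lambda\in(0,1)$ and $\lambda_1=1-\lambda$. Write $z_i=(x_i,s_i)$, $w_i=w(z_i)$ and $\bar w=\lambda_1w_1+\lambda_3w_3$. We shall prove that $\bar w\le Kw_2$. This gives $w_2-\bar w\ge-(1-K^{-1})\bar w$, hence the claim.

Suppose not. Then, for small $\epsilon>0$, the function $\bar w-Kw_2-\epsilon s_2$ attains a positive maximum over $z_1,z_3\in\Ob\times[0,+\infty)$. At the maximum point the set $S=\{i\in\{1,3\}:w_i>0\}$ is not empty. So $z_2$, and $z_i$ for $i\in S$, are interior points. For $i\in S$,
\[
\nabla w(z_i)=K\nabla w(z_2)=:\xi,\qquad w_s(z_i)=Kw_s(z_2)+\epsilon=:p>0.
\]
The variation $x_i\mapsto x_i+w_iy$, $y\in\R^n$, $i=1,3$, moves only interior points. It gives
\begin{equation}\label{eq:second}
\sum_{i\in S}\lambda_iw_i^2\Delta w(z_i)\le K\bar w^2\Delta w(z_2).
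\end{equation}

Put $\Lambda=K^{2+1/\theta}$. By the definition of $K$,
\[
\Big(\sum_{i\in S}\lambda_ia(x_i)^\theta\Big)^{1/\theta}\le\Lambda\,a(x_2),
\]
with a maximum on the left if $\theta=+\infty$. If an endpoint lies on $\partial\Omega$, this follows by approaching it along the segment. H\"older's inequality and the convexity of $(w,s)\mapsto w^2s^{1-\beta}$ now give
\[
\sum_{i\in S}\lambda_ia(x_i)w_i^{1-1/\theta}\le\Lambda\,a(x_2)\bar w^{1-1/\theta},\qquad\sum_{i\in S}\lambda_iw_i^2s_i^{1-\beta}\ge\bar w^2s_2^{1-\beta}.
\]
So \eqref{eq:w} and \eqref{eq:second} imply
\[
-K\Delta w(z_2)\le\frac{c|\xi|^2}{\bar w}+\frac{\alpha\Lambda\,a(x_2)}{\bar w^{1+1/\theta}}-\frac{p\,s_2^{1-\beta}}\beta .
\]
On the other hand, \eqref{eq:w} at $z_2$ reads
\[
-K\Delta w(z_2)=\frac{c|\xi|^2}{Kw_2}+\frac{\alpha\Lambda\,a(x_2)}{(Kw_2)^{1+1/\theta}}-\frac{(p-\epsilon)s_2^{1-\beta}}\beta .
\]
Since $Kw_2<\bar w$, this is a contradiction. In the stationary case the proof is the same, without the variable $s$.
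\end{proof}

\section{Further results: optimality}\label{sec:opt}

For the linear problem it is enough to give examples on the interval $I$. Indeed, use the same weight on $(-\frac L2,\frac L2)\times B'$, where $L<1$ and $B'\subset\R^{n-1}$ is a ball so small that the diameter is at most $1$. The variables separate, and the first factor converges to the solution on $I$ as $L\to1$.

\subsection{Large defects}\label{ss:large}
Fix $b\in(0,\frac12)$, and let $\delta\ge1$, $\tau=\min\{t,1\}$ and $u_0=1$. Let $a=-\delta$ on $(-b,b)\times(t-\tau,t)$ and $a=0$ elsewhere. Put $y=\frac b2+\frac14$ and $U_*=U(0,t-\tau)$.

Since $U(\cdot,t-\tau)$ is concave and even, the paths in \eqref{eq:FK} that stay close to $\pm y$ give $u(\pm y,t)\ge c_bU_*$ with $c_b>0$. If $T_b$ is the exit time of $\sqrt2B$ from $(-b,b)$, then
\[
u(0,t)\le U_*\,\E e^{-\delta\min\{\tau,T_b\}}\le U_*\Big(e^{-\delta\tau}+\frac1{\cosh(b\sqrt\delta)}\Big).
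\]
Hence
\begin{equation}\label{eq:large}
\cD_2(\log u(\cdot,t))\ge\min\{t\delta,b\sqrt\delta\}-C_b .
\end{equation}
As $b<\frac12$ is arbitrary, both constants in \eqref{eq:unif} are optimal.

For $a=-\delta\mathbf 1_{(-b,b)}$ and large $\delta$, the ground state is a multiple of $\cosh(x\sqrt{\delta-\lambda_1})$ on $(-b,b)$, where $\lambda_1\le\pi^2(\frac12-b)^{-2}$. So the constant $\frac12$ in Corollary \ref{cor:gs} is optimal too.

\subsection{Small defects}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
All constants depend only on $t_0$. Large $\eps$ are covered by \eqref{eq:large}. An example for one value of $\eps$ is admissible for all larger values. So it remains to treat small $\eps$.

Let $R=\min\{t_0/2,1/32\}$, $\rho\in(0,R)$ and $u_0=1$. Define
\[
a(y,t-r)=-\eps\quad\text{if }\rho<r<R\text{ and }|y|<\sqrt{2r},\qquad a=0\quad\text{otherwise}.
\]
If $\Gamma_r$ is the Dirichlet heat kernel of $I$, then
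\[
u(x,t)=U(x,t)-\eps\int_\rho^R\int_{|y|<\sqrt{2r}}\Gamma_r(x,y)\,u(y,t-r)\,dy\,dr .
\]
In the region of integration we have $u(y,t-r)=U(0,t)(1+O(r+\eps))$, because $e^{-\eps}U\le u\le U$ and $U$ is even in $y$. Let $|x|\le\sqrt\rho$. By the method of images, $\partial_{xx}\Gamma_r(x,y)=G_r''(x-y)+O(1)$. Moreover $\int|G_r''|\le C/r$, and
\[
\int_{|y|<\sqrt{2r}}G_r''(x-y)\,dy=2G_r'(\sqrt{2r})+O\Big(\frac\rho{r^2}\Big)=-\frac\gamma r+O\Big(\frac\rho{r^2}\Big).
\]
Therefore
\[
\frac{u_{xx}(x,t)}{U(0,t)}=-\kappa(t)+\gamma\eps\log\frac1\rho+O\Big(\rho+\eps+\eps^2\log\frac1\rho\Big).
\]
Choose $\log(1/\rho)=\kappa(t)/(\gamma\eps)+A$, and recall that $\inf_{t\ge t_0}\kappa(t)>0$. If $A$ is large and then $\eps$ is small, the right side is at least $\eps$. Since $u(\cdot,t)$ is even and $u\le U$, we get $u(\pm\sqrt\rho,t)\ge(1+\eps\rho/2)\,u(0,t)$. Thus $\cD_2(\log u(\cdot,t))\ge\eps\rho/4$, as required.
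\end{proof}

For ground states the weight cannot depend on time. We let a second space variable play the role of $\sqrt r$.

\begin{proof}[Optimality of $\pi^2\sqrt{2\pi e}$ in Corollary \ref{cor:gs}]
Fix $c>\pi^2/\gamma$. Let $\phi$ be the density of $\sG$, and let $N\xi_N^2$ have the $\chi^2$ law with $N$ degrees of freedom, with $\xi_N\geq0$. Then $\gamma_N:=\E[\xi_N\phi(\xi_N)]\to\phi(1)=\gamma$. Fix $N\ge5$ with $c\gamma_N>\pi^2$. For a small $d>0$, consider on $I\times(0,\pi d)$ the weights
\[
\bar a(x,y)=-\frac{(N-1)(N-3)}{4d^2\sin^2(y/d)},\qquad h(x,y)=-\eps\,\mathbf 1_{\{|x|<y/\sqrt N\}} .
\]
The weight $\bar a$ is concave, with ground state $\bar\varphi=\cos(\pi x)\sin^{(N-1)/2}(y/d)$. Let $\varphi$ be the ground state for $\bar a+h$; it is even in $x$. Both are locally uniform limits of the ground states on $I\times(\frac1j,\pi d-\frac1j)$, where the weights are bounded. So it suffices to bound $\cD_2(\log\varphi)$ from below. Corollary \ref{cor:off}(i) passes to these limits, and we may normalize $\psi=\varphi/\bar\varphi$ by $1\le\psi\le e^{2\eps}$.

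The diffusion \eqref{eq:X} associated with $\bar\varphi$ has independent components $X$ and $Y$. Here $Y$ is the distance from a pole of a Brownian motion on the $N$-sphere of radius $d$. Let $P_r$ be the semigroup of $(X,Y)$. Viewed on the product of $I$ and the sphere, $\psi$ is a bounded solution of an elliptic equation, so it extends continuously to $y=0$. It satisfies
\[
\psi=P_1\psi+\int_0^1P_r[(h+\mu)\psi]\,dr,
\]
where $\mu\in[0,\eps]$ is the difference of the two eigenvalues.

For small $l>0$ write $[f]=f(l,0)-f(0,0)$. The transition density of $X$ is $e^{\pi^2r}\Gamma_r(x,x')\cos(\pi x')/\cos(\pi x)$. For $|x|\le\frac14$ and $r\le1$, its second $x$-derivative differs from $G_r''(x-x')$ by $O(r^{-1/2})$ in $L^1(dx')$. This has two consequences. First,
\[
|[P_rf]|\le C\min\{1,l^2/r\}\osc f\quad\text{if $f$ is even in }x.
\]
Second, since $2G_r'(\xi\sqrt{2r})=-\xi\phi(\xi)/r$, and $Y_r/\sqrt{2Nr}\to\xi_N$ in law when $Y_0=0$,
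\[
[P_rh]=(\gamma_N+o(1))\frac{\eps l^2}{2r}\quad\text{as }r\to0,\ l^2/r\to0 .
\]
Finally $\osc\psi=O(\eps)$ and $\osc\big((h+\mu)\psi-h\big)=O(\eps^2)$. Taking $l^2=e^{-c/\eps}$, we find $[\psi]=(c\gamma_N+o(1))\,l^2/2$ as $\eps\to0$. Therefore
\[
\cD_2(\log\varphi)\ge\lim_{y\to0}\log\frac{\varphi(l,y)}{\varphi(0,y)}=\frac{c\gamma_N-\pi^2+o(1)}2\,e^{-c/\eps},
\]
while $\cD_\infty(\bar a+h)\le\eps$. The diameter tends to $1$ as $d\to0$, and $c>\pi^2\sqrt{2\pi e}$ is arbitrary. This proves the claim for $n=2$. For $n>2$, take the product with a small ball.
\end{proof}

\subsection{The Lane--Emden problem}

\begin{proof}[Optimality in Theorem \ref{thm:pow}]
Let $a\colon[-1,1]\to[m,M]$ be smooth, with $a(0)=m$ and $a(x)=M$ for $|x|\ge\frac12$. For every $\theta$ we then have $K=(M/m)^{\alpha/(1-q)}$, which can take any value in $[1,+\infty)$.

Let $B'\subset\R^{n-1}$ be the unit ball, and let $\Phi$ be the positive, radially decreasing solution of $-\Delta\Phi=\Phi^q$ in $B'$ that vanishes on $\partial B'$. Let $u_r$ be the positive stationary solution on $(-1,1)\times rB'$ with weight $a(x)$. The function $r^{2/(1-q)}g(x)\Phi(y/r)$ is a supersolution if
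\[
g-r^2g''\Phi^{1-q}\ge a\,g^q,
\]
and a subsolution if the opposite inequality holds.

Let $\chi\colon(-1,1)\to(0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $1-|x|$ near $\pm1$. For fixed $\epsilon\in(0,1)$ and small $r$, the choice $g=(1+\epsilon)a^{1/(1-q)}$ gives a supersolution, and $g=(1-\epsilon)\chi\,a^{1/(1-q)}$ gives a subsolution. By Lemma \ref{lem:comp},
\[
\frac{u_r(x,0)}{\|u_r\|_\infty}\to\Big(\frac{a(x)}M\Big)^{1/(1-q)}\quad\text{as }r\to0,\text{ for }|x|\le\tfrac12 .
\]
At the points $(\pm\frac12,0)$ and their midpoint, $\cC_{u_r^\alpha}/\|u_r\|_\infty^\alpha$ therefore tends to $-(1-K^{-1})$. The solution of \eqref{eq:LE} increases to $u_r$ as $t\to+\infty$, so the parabolic estimate is optimal as well.
\end{proof}

\appendix
\section{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\Omega$ be bounded, $a>0$ and $q\in[0,1)$. Let $u\ge0$ be a classical subsolution and $\tilde u>0$ a classical supersolution of $u_t-\Delta u=a\,u^q$ in $\Omega\times(0,T]$, both continuous on $\Ob\times[0,T]$. If $u\le\tilde u$ on the parabolic boundary, then $u\le\tilde u$. The same holds for the stationary equation.
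\end{lemma}

\begin{proof}
Where $u>0$, the function $z=u^{1-q}$ satisfies
\[
z_t-\Delta z\le\frac q{1-q}\frac{|\nabla z|^2}z+(1-q)a .
\]
For $\epsilon>0$, the function $\tilde z=(1+\epsilon)\tilde u^{1-q}$ satisfies the opposite strict inequality. At a positive maximum of $z-\tilde z$ we would have $z>\tilde z>0$, $\nabla z=\nabla\tilde z$ and $(\partial_t-\Delta)(z-\tilde z)\ge0$. This is impossible. Let $\epsilon\to0$.
\end{proof}

\end{document}
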